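\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sm}{\setminus}
\newcommand{\emp}{\varnothing}
\newcommand{\act}[2]{{}^{#1}{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title[Overgroups of subsystem subgroups]{Overgroups of subsystem subgroups in Chevalley groups: arbitrary orthogonal complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta$ be a subsystem of a simply laced root system $\Phi$, and let $R$ be a commutative ring. The known descriptions of the overgroups of $E(\Delta,R)$ in $G(\Phi,R)$ assume that no root is orthogonal to $\Delta$. We remove this assumption. Every overgroup $H$ lies between the elementary group $E(\sigma)$ of a unique net of submodules $\sigma$ and the stabiliser of a Lie algebra of level $\sigma$, provided that no root projects onto half a root of $\Delta$ and, for some pairs $(\Phi,\Delta)$, that $\F_2$ is not a residue field of $R$. We prove that the first proviso is necessary. If $\Delta$ has no component of type $A_1$, then $E(\sigma)$ is subnormal in $H$ of depth at most two, and we determine exactly when it is always normal. As an application, we obtain the standard description for $A_2+\widetilde A_2\le F_4$ over rings in which $2$ is invertible.
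\end{abstract}

\maketitle

\section{Introduction}

Aschbacher's theorem \cite{Asch} organises the maximal subgroups of finite classical groups around a few geometric families. Over a ring the analogous subgroups are no longer maximal, and Vavilov proposed to describe their overgroups instead. We consider this problem for the elementary subsystem subgroup $E(\Delta,R)$ of a Chevalley group $G(\Phi,R)$ over a commutative ring.

Write $\Delta^\perp$ for the set of roots of $\Phi$ orthogonal to $\Delta$. The earlier results closest to ours are the following.

\begin{itemize}
\item Block-diagonal subgroups of classical groups with sufficiently large blocks were treated by Borevich, Vavilov and Shchegolev \cite{BV,Vav,Shch}.

\item Vavilov and Shchegolev \cite{VSch} listed the subsystems of exceptional root systems with $\Delta^\perp=\emp$, computed the levels of overgroups, and conjectured the answer.

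\item Gvozdevsky \cite{G1} proved, for simply laced $\Phi$ and under a combinatorial condition $(*)$, that each overgroup $H$ satisfies $E(\sigma)\le H\le\Stab(L(\sigma))$ for a unique net of ideals $\sigma$. This is called the \emph{pseudo-standard description}. For rings with a residue field $\F_2$ his theorem is conditional on the case $R=\F_2$.

\item In \cite{G2} he replaced nets of ideals by families of submodules and weakened $(*)$ to two requirements: $\Delta^\perp=\emp$, and our condition (A) below. The residue field $\F_2$ is excluded there only for some pairs $(\Phi,\Delta)$. This is the most general result known to us.

\item In \cite{G3} he showed that, for a net of \emph{ideals}, $E(\sigma)$ is normal in $\Stab(L(\sigma))$ if $\Delta$ has no component of type $A_1$.
\end{itemize}

All these results require $\Delta^\perp=\emp$. Over fields one can appeal to the theory of subgroups generated by root elements (see, for example, \cite{LS}), but over rings the results above say nothing even about $E_7\le E_8$.

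The best answer one can hope for is the \emph{standard description}: each overgroup $H$ has a level $\sigma$, and $E(\sigma)$ is normal in $H$. The lattice of overgroups then splits into ``sandwiches'' between the groups $E(\sigma)$ and their normalisers. If $\Delta^\perp\ne\emp$, this lattice involves arbitrary subgroups of $\SL(2,R)$, which is the reason given in \cite{G2} for excluding this case. It turns out that these subgroups affect only the interior of the sandwiches, which we do not attempt to describe. They do not prevent the splitting into sandwiches.

Our results are as follows.

\begin{itemize}
\item Theorem \ref{main} extends the main theorems of \cite{G1,G2} to subsystems with arbitrary $\Delta^\perp$. It applies, for example, to $A_3\le E_8$ over every commutative ring. For $\Delta^\perp=\emp$ it should be regarded as another proof of the result of \cite{G2}.

\item Theorem \ref{normal} concerns subsystems without components of type $A_1$. It shows that $E(\sigma)$ is subnormal in $H$ of depth at most two, and gives a necessary and sufficient condition for the standard description. For levels that are not nets of ideals, this goes beyond \cite{G2,G3} even when $\Delta^\perp=\emp$.

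\item Theorem \ref{sharp} shows that condition (A) is necessary. That the case $A_1\le A_2$ has no reasonable answer was suspected in \cite{G2}.

\item Proposition \ref{F2} decides when the hypothesis on $\F_2$ in the main theorem of \cite{G1} holds, and Corollary \ref{F4} treats $A_2+\widetilde A_2$ and $A_3+\widetilde A_1$ in $F_4$.
\end{itemize}

We use the tandems and bitandems of \cite{G1} and the $A_2$-method of Vavilov and Gavrilovich \cite{VG}. From \cite{G2} we take the grouping of roots by their projections, the smallest and largest Lie algebras of a given level, and the plan of comparing the unipotent elements of $H$ with an $H$-invariant algebra. When $\Delta^\perp=\emp$ and (A) holds, roots with equal projections are pairwise orthogonal and there are at most three of them \cite[Lemma 1]{G2}. In our setting there is no such bound, and the component of weight zero is not abelian. Sections \ref{heis} and \ref{tandems} give an extraction argument that is insensitive to this. Section \ref{field} deals with a new phenomenon: an overgroup may move a component of $\Delta$ into $\Delta^\perp$. The proof of normality follows the localisation method of Taddei \cite{Tad}, as does \cite{G3}.

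\section{Basic notation}

\subsection{Root systems and Chevalley groups}
Throughout, $R\ne0$ is a commutative ring with unity, $\Phi$ is an irreducible simply laced root system with $(\gamma,\gamma)=2$ for all roots, and $\Delta$ is a nonempty subsystem of $\Phi$. \emph{Components} are irreducible components. The Chevalley group $G(\Phi,R)$ may be of any isogeny type. Its root subgroups are $X_\gamma=\{x_\gamma(\xi):\xi\in R\}$, and $E(\Delta,R)$ is generated by the $X_\alpha$ with $\alpha\in\Delta$. An \emph{overgroup} is a subgroup of $G(\Phi,R)$ containing $E(\Delta,R)$.

We write $\act gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$, and denote by $F^H$ the normal closure of $F$ in $H$. Stabilisers are taken in $G(\Phi,R)$.

\subsection{Lie algebras}
Let $L=L(\Phi,R)$ be the Chevalley algebra, with root vectors $e_\gamma$ and toric subalgebra $D$ spanned by the $h_\gamma=[e_\gamma,e_{-\gamma}]$. The coefficient of $e_\gamma$ in $v\in L$ is $v^\gamma$, and the adjoint action is written $\act gv$. Let $\kappa$ be the invariant symmetric bilinear form on $L$ with $\kappa(e_\gamma,e_{-\gamma})=1$ and $\kappa(h_\gamma,h_\delta)=(\gamma,\delta)$. Thus $\kappa(v,e_\gamma)=v^{-\gamma}$, and
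\begin{equation}\label{rootaction}
\act{x_\gamma(\xi)}v=v+\xi[e_\gamma,v]-\xi^2\kappa(e_\gamma,v)e_\gamma .
\end{equation}
Put $n_\beta=x_\beta(1)x_{-\beta}(-1)x_\beta(1)$. If $(\gamma,\beta)=-1$, then
\begin{equation}\label{sl2}
[e_{-\beta},[e_\beta,e_\gamma]]=e_\gamma,\qquad \act{n_\beta}{e_\gamma}=[e_\beta,e_\gamma].
\end{equation}
If $v=\sum v^\gamma e_\gamma$ involves only roots whose root subgroups commute with each other, we set $x(v)=\prod x_\gamma(v^\gamma)$.

\subsection{Weights}\label{weights}
Let $\pi$ be the orthogonal projection onto the span of $\Delta$, and let $\Lambda=\pi(\Phi)\sm\{0\}$. We have a grading
$$
L=L_0\oplus\bigoplus_{\lambda\in\Lambda}L_\lambda,\qquad
L_0=D\oplus\bigoplus_{\gamma\in\Delta^\perp}Re_\gamma,\qquad
L_\lambda=\bigoplus_{\pi(\gamma)=\lambda}Re_\gamma .
$$
The component of $v$ in $L_\lambda$ is denoted by $v_\lambda$.

Clearly $L_\alpha=Re_\alpha$ for $\alpha\in\Delta$. If $\lambda\in\Lambda\sm\Delta$, then $(\lambda,\alpha)\in\{0,\pm1\}$ for all $\alpha\in\Delta$, and $(\lambda,\alpha)=-1$ for some $\alpha$. For such $\alpha$ the weight $\lambda+\alpha=s_\alpha\lambda$ is again in $\Lambda\sm\Delta$, and by \eqref{sl2} the map $\ad e_\alpha\colon L_\lambda\to L_{\lambda+\alpha}$ is an isomorphism with inverse $\ad e_{-\alpha}$.

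Put $V=\bigoplus_{\lambda\in\Lambda\sm\Delta}L_\lambda$. For $\beta\in\Delta$ the element $x_\beta(r)$ acts on $V$ as $1+r\ad e_\beta$. The operator
$$
p_\beta=\ad e_{-\beta}\circ\ad e_\beta
$$
is the projection of $V$ onto the sum of the $L_\lambda$ with $(\lambda,\beta)=-1$.

Except in Theorem \ref{sharp}, we always assume that
\begin{equation}\tag{A}
\alpha/2\notin\Lambda\quad\text{for all }\alpha\in\Delta .
\end{equation}
Equivalently, no component of $\Delta$ of type $A_1$ lies in a subsystem of type $A_2$ orthogonal to all the other components. In particular, (A) holds if $\Delta$ has no component of type $A_1$.

\begin{lem}\label{roots}
\begin{enumerate}
\item Distinct elements of $\Lambda$ are not positive multiples of each other.
\item Let $\lambda\in\Lambda\sm\Delta$, $\alpha\in\Delta$ and $(\lambda,\alpha)=-1$. There is $\beta\in\Delta$ with $(\lambda,\beta)=-1$ such that $(\alpha,\beta)=1$ if the component of $\alpha$ has rank at least $2$, and $(\alpha,\beta)=0$ otherwise.
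\end{enumerate}
\end{lem}

\begin{proof}
(1) The number $\max_{\alpha\in\Delta}(\lambda,\alpha)$ is $2$ for $\lambda\in\Delta$ and $1$ for the other $\lambda\in\Lambda$. So the only possible proportional pair is $\alpha/2,\alpha$, which (A) forbids.

(2) In the first case write $\alpha=\beta_1+\beta_2$ with $\beta_i\in\Delta$; one of the $\beta_i$ will do. In the second case $\lambda\ne-\alpha/2$, so $\lambda$ is not orthogonal to some other component.
\end{proof}

Since $2\lambda\notin\Lambda$, the element $x(v)$ is defined for every $v\in L_\lambda$, $\lambda\in\Lambda$, and $x(v+v')=x(v)x(v')$ on $L_\lambda$. It acts on $L$ as a finite sum
\begin{equation}\label{expansion}
1+\ad v+D_2(v)+D_3(v)+\cdots,
\end{equation}
where $D_i(v)$ is homogeneous of degree $i$ in $v$ and shifts weights by $i\lambda$.

\subsection{Nets and net subgroups}
For a family $\sigma$ of submodules $\sigma_\lambda\le L_\lambda$, $\lambda\in\Lambda$, put $M(\sigma)=L_0\oplus\bigoplus_\lambda\sigma_\lambda$. We call $\sigma$ a \emph{net} if
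\begin{enumerate}
\item $\sigma_\alpha=Re_\alpha$ for all $\alpha\in\Delta$;
\item $\act{x(v)}z\in M(\sigma)$ for all $\lambda,\mu\in\Lambda$, $v\in\sigma_\lambda$ and $z\in\sigma_\mu$.
\end{enumerate}
By \eqref{expansion}, a net satisfies $[\sigma_\lambda,\sigma_\mu]\le\sigma_{\lambda+\mu}$ whenever $\lambda+\mu\in\Lambda$. In particular,
\begin{equation}\label{transfer}
v\in\sigma_\lambda\iff[e_\alpha,v]\in\sigma_{\lambda+\alpha}
\qquad(v\in L_\lambda,\ \alpha\in\Delta,\ (\lambda,\alpha)=-1).
\end{equation}
To a net we attach
\begin{align*}
L'(\sigma)&=\Big(\sum_\lambda[\sigma_\lambda,\sigma_{-\lambda}]\Big)\oplus\bigoplus_\lambda\sigma_\lambda,\\
L(\sigma)&=\{d\in L_0:[d,\sigma_\lambda]\le\sigma_\lambda\text{ for all }\lambda\}\oplus\bigoplus_\lambda\sigma_\lambda,\\
E(\sigma)&=\langle x(v):\lambda\in\Lambda,\ v\in\sigma_\lambda\rangle,\qquad S(\sigma)=\Stab(L(\sigma)).
\end{align*}
A Lie subalgebra $\fa$ with $L'(\sigma)\le\fa\le L(\sigma)$ is said to have \emph{level} $\sigma$. If $\Delta^\perp=\emp$ and $\pi$ is injective on $\Phi$, then nets are the nets of ideals of \cite{G1}, and our notation agrees with that paper.

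\begin{lem}\label{nets}
Let $\sigma$ be a net.
\begin{enumerate}
\item $L'(\sigma)$ is a Lie subalgebra, and $L(\sigma)$ is its normaliser in $L$.
\item If $f\in E(\sigma)$ and $z\in L(\sigma)$, then $\act fz-z\in L'(\sigma)$. Hence $E(\sigma)$ stabilises every subalgebra of level $\sigma$.
\item For an $R$-algebra $R'$, the $R'$-spans of the images of the $\sigma_\lambda$ form a net $\sigma_{R'}$. The image of $L'(\sigma)$ spans $L'(\sigma_{R'})$, and the image of $L(\sigma)$ lies in $L(\sigma_{R'})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $v\in\sigma_\lambda$, $z\in\sigma_{-\lambda}$ and $v'\in\sigma_\mu$. We claim that $[v',[v,z]]\in\sigma_\mu$. For $\mu\ne\pm\lambda$ this follows from the Jacobi identity. For $\mu=\lambda$ the relation $x(v+v')=x(v')x(v)$ gives
$$
[v',[v,z]]=\big(D_2(v+v')-D_2(v)-D_2(v')\big)z\in\sigma_\lambda,
$$
and the case $\mu=-\lambda$ is symmetric. Thus $L'(\sigma)\le L(\sigma)$, and the Jacobi identity gives $[L(\sigma),L'(\sigma)]\le L'(\sigma)$. Conversely, if $y$ normalises the graded algebra $L'(\sigma)$, then so do its homogeneous components. Hence $y_0\in L(\sigma)$, and $y_\lambda\in\sigma_\lambda$ by \eqref{transfer}.

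(2) It suffices to take $f=x(v)$ with $v\in\sigma_\lambda$, and $z$ homogeneous. If $z\in L_0$, then $\act fz-z=[v,z]\in\sigma_\lambda$ by Lemma \ref{roots}(1). If $z\in\sigma_\mu$, then $\act fz-z\in M(\sigma)$. By the same lemma a term of weight zero occurs only for $\mu=-\lambda$, and then it equals $[v,z]$.

(3) For $v\in\sigma_\lambda$, each term of \eqref{expansion} preserves $L'(\sigma)$, since this module is graded. By homogeneity, $x(av)$ preserves the span of the image of $L'(\sigma)$ for every $a\in R'$. So do products of such elements, whence $\sigma_{R'}$ is a net. The rest is immediate.
\end{proof}

The \emph{level} of an overgroup $H$ is the family of additive groups
$$
\lev(H)_\lambda=\{v\in L_\lambda:x(v)\in H\},\qquad\lambda\in\Lambda .
$$
Conjugation by $n_\alpha\in H$ shows that it satisfies \eqref{transfer}.

\section{The statement of the main results}

\subsection{Combinatorial conditions}
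We say that condition (B) holds if either $\F_2$ is not a residue field of $R$, or both of the following are true.
\begin{itemize}
\item[(B1)] No component of $\Delta$ of type $A_2$ lies in a subsystem of type $D_4$ orthogonal to all the other components.
\item[(B2)] No $\lambda\in\Lambda\sm\Delta$ is orthogonal to all components of $\Delta$ of rank at least $2$.
\end{itemize}
If all components of $\Delta$ have rank at least $3$, then (A) and (B) hold for every ring. We use the absence of the residue field $\F_2$ in the equivalent form that the elements $t^2-t$, $t\in R$, generate the unit ideal.

The last condition is the one responsible for normality.
\begin{itemize}
\item[(C)] For every $w$ in the Weyl group $W(\Phi)$, the set $\Gamma_w=\bigcup_{j\in\Z}w^j\Delta$ has no decomposition $\Gamma_w=\Gamma_1\sqcup\Gamma_2$ with $\Delta\subseteq\Gamma_1$, $\Gamma_2\ne\emp$ and $\Gamma_1\perp\Gamma_2$.
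\end{itemize}
In such a decomposition, $\Gamma_2$ would contain the image of a component of $\Delta$ under a power of $w$. So (C) holds whenever no component of $\Delta$ is $W(\Phi)$-conjugate to a subsystem of $\Delta^\perp$. This is the case if $\Delta^\perp=\emp$, or if $\Delta$ is irreducible and $2\rk\Delta>\rk\Phi$.

\subsection{Main theorems}

\begin{thm}\label{main}
Assume \textup{(A)} and \textup{(B)}.
\begin{enumerate}
\item For every overgroup $H$ there is a unique net $\sigma$ such that
$$
E(\sigma)\le H\le\Stab(\fa)
$$
for some subalgebra $\fa$ of level $\sigma$. This net is $\lev(H)$, and every net occurs.
\item Every overgroup $H$ stabilises $L'(\lev(H))$ if and only if \textup{(C)} holds. In that case $S(\sigma)=\Stab(L'(\sigma))$ for all nets $\sigma$, and the overgroups of level $\sigma$ are exactly the groups between $E(\sigma)$ and $S(\sigma)$.
\end{enumerate}
\end{thm}

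\begin{thm}\label{normal}
Assume that $\Delta$ has no component of type $A_1$ and that \textup{(B)} holds.
\begin{enumerate}
\item For every net $\sigma$ we have $N_{G(\Phi,R)}(E(\sigma))=\Stab(L'(\sigma))$.
\item For every overgroup $H$ of level $\sigma$ we have $E(\sigma)\trianglelefteq E(\Delta,R)^H\trianglelefteq H$.
\item The standard description holds, that is, $E(\lev(H))\trianglelefteq H$ for all overgroups $H$, if and only if \textup{(C)} holds.
\end{enumerate}
\end{thm}

For example, over every commutative ring the standard description holds for $E_7\le E_8$, $E_6\le E_8$, $D_6\le E_7$ and $A_5\le E_6$. For $A_k\le A_n$ with $k\ge2$ it holds if and only if $n\le2k$.

\begin{thm}\label{sharp}
Suppose that \textup{(A)} fails, and let $R=k[x,y]$, where $k$ is any field. There is an overgroup $H$ with the following properties.
\begin{enumerate}
\item $H\cap\langle X_\gamma:\gamma\in\Phi^+\rangle\le E(\Delta,R)$ for every system of positive roots $\Phi^+$.
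\item For some $h\in H$ and $\alpha\in\Delta$ we have $\act h{e_\alpha}\notin L_0\oplus\bigoplus_{\beta\in\Delta}Re_\beta$.
\end{enumerate}
\end{thm}

Such an $H$ has the same level as $E(\Delta,R)$, but stabilises no subalgebra of that level.

In Sections \ref{heis}--\ref{normality} we assume (A) and (B).

\section{The intersection with $U_\alpha$}\label{heis}

For $\alpha\in\Delta$ put
$$
U_\alpha=\langle X_\gamma:(\gamma,\alpha)\ge1\rangle,\qquad
V_\alpha=\bigoplus_{\lambda\in\Lambda\sm\Delta,\ (\lambda,\alpha)=1}L_\lambda .
$$
The group $U_\alpha/X_\alpha$ is abelian. Taking the coordinates at the roots outside $\Delta$ therefore gives a surjective homomorphism $\theta\colon U_\alpha\to V_\alpha$, whose kernel lies in $E(\Delta,R)$.

Let $u$ be a product of elements of groups $X_\gamma$ with $(\gamma,\alpha)\ge0$, and let $\delta$ be a root with $(\delta,\alpha)=1$. By the Chevalley commutator formula, $u$ normalises $U_\alpha$, and
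\begin{equation}\label{equiv}
\theta\big(\act u{x_\delta(r)}\big)\text{ is the projection of }r\cdot\act u{e_\delta}\text{ to }V_\alpha .
\end{equation}

\begin{prop}\label{cap}
Let $H$ be an overgroup and $\sigma=\lev(H)$. Then all $\sigma_\lambda$ are submodules, and $\theta(H\cap U_\alpha)\le M(\sigma)$ for every $\alpha\in\Delta$.
\end{prop}

\begin{proof}
Put $A=\theta(H\cap U_\alpha)$. Since $\ker\theta\le H$, we have $\theta^{-1}(A)\le H$, and so $A\cap L_\lambda=\sigma_\lambda$ for $L_\lambda\le V_\alpha$. Let $B=\{\beta\in\Delta:(\beta,\alpha)\in\{0,-1\}\}$. We shall prove that
\begin{equation}\label{claim}
r\,p_\beta(A)\subseteq A\qquad\text{for all }\beta\in B,\ r\in R .
\end{equation}

Let us see why this suffices. Let $\lambda$ be a weight of $V_\alpha$. If $(\beta,\alpha)=-1$, then $(\lambda,\beta)\in\{0,-1\}$, because $(\lambda,\alpha+\beta)\le1$. It follows that $\lambda$ is determined by the set $\{\beta\in B:(\lambda,\beta)=-1\}$. This set is nonempty by Lemma \ref{roots}(2), applied to $\lambda$ and $-\alpha$. Hence the projection $V_\alpha\to L_\lambda$ is a product of operators $p_\beta$ and $1-p_\beta$, with at least one factor of the first kind. By \eqref{claim}, $Rv_\lambda\subseteq\sigma_\lambda$ for all $v\in A$. Since every $\lambda\in\Lambda\sm\Delta$ occurs in some $V_\alpha$, both assertions follow.

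If $\beta\perp\alpha$, then conjugation by $X_{\pm\beta}$ shows that $A$ is stable under $r\ad e_{\pm\beta}$, and \eqref{claim} follows.

Now let $(\beta,\alpha)=-1$. For $v\in A$ write $v=v'+v''$ with $v'=p_\beta v$. The element $x(v')x(v'')$ lies in $H$, and $x(v'')$ commutes with $X_\beta$. So $\act{x(v')}{x_\beta(r)}\in H$. Conjugating by $n_\beta$, we get
$$
\act{x(m)}{x_{-\beta}(-r)}\in H\cap U_\alpha,\qquad m=[e_\beta,v'],
$$
where the roots occurring in $m$ are orthogonal to $\alpha$. Expand $-\act{x(m)}{e_{-\beta}}$ by degrees in $v'$. The linear term is $v'$, by \eqref{sl2}. The roots in the term of degree $i$ have inner product $i-1$ with $\alpha+\beta$. So the cubic term lies in $Re_{\alpha+\beta}$, and the higher terms vanish. By \eqref{equiv},
\begin{equation}\label{quad}
r\big(v'+Q(v')\big)\in A\qquad(v\in A,\ r\in R).
\end{equation}
Here $Q(v')\in V_\alpha$ is homogeneous quadratic in $v'$. It involves only roots $\gamma_1+\gamma_2+\beta\notin\Delta$, where $\gamma_1\perp\gamma_2$ occur in $v'$. These roots are orthogonal to $\beta$, so $p_\beta Q(v')=0$. We must remove $Q(v')$ from \eqref{quad}.

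\subsection*{Case 1} $\F_2$ is not a residue field of $R$. Apply \eqref{quad} to $t(v'+Q(v'))\in A$ in place of $v$. This gives $r(tv'+t^2Q(v'))\in A$, and therefore $r(t^2-t)Q(v')\in A$ for all $r,t\in R$. Hence $RQ(v')\subseteq A$, and $Rv'\subseteq A$.

\subsection*{Case 2} Condition (B1) holds. Put $\Delta_\alpha=\{\eta\in\Delta:\eta\perp\alpha\}$, and call the restriction of $(\gamma,\cdot)$ to $\Delta_\alpha$ the \emph{type} of a root $\gamma$. We know \eqref{claim} for the roots of $\Delta_\alpha$, so $A$ is graded by types. We may thus assume that all roots in $v$ have the same type $\nu$. Let $\nu_\beta$ be the type of $\beta$. Then $Q(v')$ has type $2\nu+\nu_\beta$. If this differs from $\nu$, then \eqref{quad} gives $rv'\in A$. Otherwise $\nu=-\nu_\beta$, and we show that $Q(v')=0$.

Suppose that $\nu_\beta\ne0$, and choose $\eta\in\Delta_\alpha$ with $(\beta,\eta)=-1$. A root occurring in $Q(v')$ has inner products $1,0,1$ with $\alpha,\beta,\eta$. It must then equal the root $\alpha+\beta+\eta\in\Delta$, which is impossible.

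Suppose that $\nu_\beta=0$. Then the subsystem $A_2$ generated by $\alpha,\beta$ is a component of $\Delta$. Indeed, otherwise some root of $\Delta$ has inner products $1,-1,0$, in some order, with $\alpha,\beta,-\alpha-\beta$, and a suitable $W(A_2)$-conjugate of it is orthogonal to $\alpha$ but not to $\beta$. If $Q(v')\ne0$, then $v'$ involves two orthogonal roots $\gamma_1,\gamma_2$. The roots $\gamma_1,\gamma_2,\alpha+\beta,-\alpha$ form a basis of a subsystem $D_4$. As $\nu=0$, this subsystem is orthogonal to the other components of $\Delta$, contrary to (B1).
\end{proof}

\section{Tandems}\label{tandems}

Following \cite{G1}, a \emph{tandem} is a pair $(g,l)=(\act h{x_\gamma(\xi)},\act h{(\xi e_\gamma)})$ with $h\in G(\Phi,R)$, $\gamma\in\Phi$ and $\xi\in R$. By \eqref{rootaction}, for all $v\in L$,
\begin{equation}\label{tandem}
\act gv=v+[l,v]-\kappa(l,v)\,l,\qquad [l,[l,v]]=-2\kappa(l,v)\,l .
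\end{equation}
Every tandem is a specialisation of a generic one, defined over $\Z[G][\xi]$, where $\Z[G]$ is the coordinate ring of the group scheme (cf.\ \cite{Step}). This ring is a domain of characteristic zero. So polynomial identities in a tandem, and membership of the resulting elements in closed subschemes, may be checked over a field of characteristic zero, where $g=\exp(l)$.

In this section $H$ is an overgroup and $\sigma=\lev(H)$.

\begin{lem}\label{extract}
Let $\lambda\in\Lambda\sm\Delta$ and $\alpha,\beta\in\Delta$ satisfy $(\lambda,\alpha)=(\lambda,\beta)=-1$. Suppose that either $(\alpha,\beta)=1$, or $(\alpha,\beta)=0$ and $\F_2$ is not a residue field of $R$. Then $l^{-\alpha}l_\lambda\in\sigma_\lambda$ for every tandem $(g,l)$ with $g\in H$.
\end{lem}

\begin{proof}
Grade $\Phi$ and $L$ by the inner product with $\alpha+\beta$, and write $v_{(i)}$ for the component of $v$ of degree $i$. Let $P$ be the parabolic subgroup defined by the roots of nonnegative degree. For $i\ge1$, let $U_{\ge i}$ be generated by the root subgroups of degree at least $i$. Put
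$$
z=l^{-\beta}e_\alpha-l^{-\alpha}e_\beta,\qquad y=[l,z].
$$
Then $\kappa(l,z)=0$, so $\act gz=z+y$.

\subsection*{Case 1} $(\alpha,\beta)=1$. The degrees range from $-3$ to $3$, and $\alpha,\beta$ are the only roots of degree $3$. Put
$$
l'=l_{(-3)}=l^{-\alpha}e_{-\alpha}+l^{-\beta}e_{-\beta},\qquad u=[x(l'),x(z)]^{-1}\,[g,x(z)]\in H .
$$
We claim that $u\in U_{\ge1}$ and that the coordinates of $u$ at the roots of degree $1$ are those of $y_{(1)}=[l_{(-2)},z]$.

We check this over a field of characteristic zero. Conjugation by $\langle X_{\alpha-\beta},X_{\beta-\alpha}\rangle$ shows that $(x(z),z)$ and $(x(l'),l')$ are then tandems. The element $y$ has no components of negative degree, and $y_{(0)}=[l',z]$. Since $\kappa(l,z)=\kappa(l',z)=0$, formula \eqref{tandem} shows that $z$ commutes with both $y$ and $y_{(0)}$. Hence
$$
[g,x(z)]=\exp(z+y)\exp(-z)=\exp(y),\qquad [x(l'),x(z)]=\exp(y_{(0)}).
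$$
The element $y_{(0)}$ is a linear combination of $e_{\pm(\alpha-\beta)}$ and $h_\alpha-h_\beta$. A root of degree $-2$ has inner product $-1$ with both $\alpha$ and $\beta$, so it is orthogonal to $\alpha-\beta$. Thus $y_{(0)}$ commutes with $l_{(-2)}$, and therefore with $y_{(1)}$. In $P/U_{\ge2}$ we get $\exp(y)=\exp(y_{(0)})\exp(y_{(1)})$, which proves the claim.

Every root $\gamma$ of positive degree has $(\gamma,\alpha)\ge0$. So $\act u{x_{\alpha-\beta}(1)}\in H\cap U_\alpha$, and \eqref{equiv} applies. The component of degree $1$ of $\act u{e_{\alpha-\beta}}$ is
$$
[y_{(1)},e_{\alpha-\beta}]=[l_{(-2)},[z,e_{\alpha-\beta}]]=\pm l^{-\alpha}[l_{(-2)},e_\alpha].
$$
By Proposition \ref{cap}, $l^{-\alpha}[l_\lambda,e_\alpha]\in\sigma_{\lambda+\alpha}$. Now use \eqref{transfer}.

\subsection*{Case 2} $(\alpha,\beta)=0$. The elements $g(t)=\act g{x(tz)}\in H$, $t\in R$, are the first components of a special bitandem with parameter in the sense of \cite{G1}. By \cite[Lemmas 9 and 10]{G1} they lie in $P$, and
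$$
\act{g(t)}{e_\alpha}=e_\alpha+t[z+y,e_\alpha]+t^2b
$$
for some $b\in L$ independent of $t$. The group $U_{\ge2}$ is abelian and normal in $P$, and the map $v\mapsto x(v)$ identifies it $P$-equivariantly with the part of $L$ of degree $2$. So $x(\act{g(t)}{e_\alpha})=\act{g(t)}{x_\alpha(1)}\in H$. Every root of degree $2$ other than $\beta$ has positive inner product with $\alpha$. After removing a factor from $X_\beta$, we therefore obtain an element of $H\cap U_\alpha$.

Let $\nu=\lambda+\alpha+\beta\in\Lambda\sm\Delta$. Proposition \ref{cap} gives $ta+t^2b_\nu\in\sigma_\nu$ for all $t$, where
$$
a=[z+y,e_\alpha]_\nu=-l^{-\alpha}[[l_\lambda,e_\beta],e_\alpha].
$$
Then $(t^2-t)a=t^2(a+b_\nu)-(ta+t^2b_\nu)\in\sigma_\nu$ for all $t$, whence $a\in\sigma_\nu$. Apply \eqref{transfer} twice.
\end{proof}

We now remove the factor $l^{-\alpha}$. This needs neither localisation nor reduction to fields.

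\begin{prop}\label{key}
If $(g,l)$ is a tandem with $g\in H$, then $l\in M(\sigma)$.
\end{prop}

\begin{proof}
Fix $\lambda\in\Lambda\sm\Delta$. Choose $\alpha\in\Delta$ with $(\lambda,\alpha)=-1$, in a component of rank at least $2$ if possible. If this is impossible, then $\F_2$ is not a residue field of $R$, by (B). Take $\beta$ from Lemma \ref{roots}(2), and put $\mu=\lambda+\alpha$. Lemma \ref{extract} applies to the triple $(\lambda,\alpha,\beta)$ and to its reflection $(\mu,-\alpha,s_\alpha\beta)$. Writing $\equiv$ for congruence modulo $M(\sigma)$, we have
\begin{equation}\label{two}
m^{-\alpha}m_\lambda\equiv0,\qquad m^{\alpha}m_\mu\equiv0
\end{equation}
for the second component $m$ of every tandem whose first component is in $H$.

Put $p=l^\alpha$ and $q=l^{-\alpha}$, and consider the tandems
$$
(g_1,l_1)=(\act g{x_\alpha(1)},\act g{e_\alpha}),\qquad(g_2,l_2)=(\act{g_1}{x_{-\alpha}(1)},\act{g_1}{e_{-\alpha}}).
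$$
We have $g_1,g_2\in H$, and by \eqref{tandem},
$$
l_1=e_\alpha+[l,e_\alpha]-ql,\qquad l_2=e_{-\alpha}+[l_1,e_{-\alpha}]-l_1^\alpha l_1 .
$$
Hence $l_1^{-\alpha}=-q^2$ and $\kappa(l_1,h_\alpha)=-2q-q\kappa(l,h_\alpha)$, so that
$$
l_2^{-\alpha}=1-\kappa(l_1,h_\alpha)-l_1^\alpha l_1^{-\alpha}=1+qr
$$
for some $r\in R$. Further, $(l_1)_\lambda=-ql_\lambda\equiv0$, and so $(l_2)_\lambda\equiv[(l_1)_\mu,e_{-\alpha}]$. By \eqref{two} for $m=l_2$, together with \eqref{transfer}, we get $(1+qr)(l_1)_\mu\equiv0$. Since $(l_1)_\mu=[l_\lambda,e_\alpha]-ql_\mu$ and $ql_\lambda\equiv0$, this says that
\begin{equation}\label{half}
[l_\lambda,e_\alpha]\equiv q(1+qr)\,l_\mu .
\end{equation}
Multiplying by $p$ and using $pl_\mu\equiv0$, we find that $pl_\lambda\equiv0$.

The derivation of \eqref{half} is symmetric in $(\alpha,\lambda)$ and $(-\alpha,\mu)$. So for some $r'\in R$,
$$
[l_\mu,e_{-\alpha}]\equiv p(1+pr')\,l_\lambda\equiv0 .
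$$
Thus $l_\mu\equiv0$, and \eqref{half} gives $l_\lambda\equiv0$.
\end{proof}

\begin{cor}\label{samelevel}
If $E(\Delta,R)\le F\trianglelefteq H$, then $\lev(F)=\lev(H)$.
\end{cor}

\begin{proof}
Let $v\in\lev(H)_\lambda$ with $\lambda\notin\Delta$, and choose $\alpha\in\Delta$ with $(\lambda,\alpha)=-1$. Since $\act{x(v)}{x_\alpha(1)}\in F$, we have $\act{x(v)}{e_\alpha}\in M(\lev(F))$. The component of weight $\lambda+\alpha$ is $[v,e_\alpha]$, so $v\in\lev(F)_\lambda$.
\end{proof}

\section{The Lie algebra of an overgroup}

For an overgroup $H$, let $\fa(H)$ be the span of all $\act h{e_\alpha}$ with $h\in H$ and $\alpha\in\Delta$.

\begin{lem}\label{span}
The module $\fa(H)$ is an $H$-invariant Lie subalgebra containing every $\lev(H)_\lambda$. For a net $\sigma$ we have $\fa(E(\sigma))=L'(\sigma)$.
\end{lem}

\begin{proof}
Invariance is clear. For $l=\act h{e_\alpha}$, $g=\act h{x_\alpha(1)}$ and $v\in\fa(H)$ we have $[l,v]=\act gv-v+\kappa(l,v)l\in\fa(H)$. So $\fa(H)$ is a subalgebra. In particular, $\fa(H)\cap V$ is stable under all $p_\beta$, and is therefore graded by weights.

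Let $v\in\lev(H)_\lambda$ with $\lambda\notin\Delta$, and choose $\alpha\in\Delta$ with $(\lambda,\alpha)=-1$. By Lemma \ref{roots}(1), the element $\act{x(v)}{e_\alpha}\in\fa(H)$ has no component of weight zero. Subtracting its components with weights in $\Delta$, we get an element of $\fa(H)\cap V$. Hence its component $[v,e_\alpha]$ lies in $\fa(H)$, and so does $v$.

For a net $\sigma$ this gives $L'(\sigma)\le\fa(E(\sigma))$. The reverse inclusion follows from Lemma \ref{nets}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\sigma=\lev(H)$ and $\fa=\fa(H)$. By Lemma \ref{span} and Proposition \ref{key},
$$
\bigoplus_\lambda\sigma_\lambda\le\fa\le M(\sigma),
$$
so $\fa=(\fa\cap L_0)\oplus\bigoplus_\lambda\sigma_\lambda$. Since $\fa$ is $H$-invariant, $\sigma$ is a net. Since $\fa$ is a subalgebra, $L'(\sigma)\le\fa\le L(\sigma)$. This proves existence.

Suppose that $E(\tau)\le H\le\Stab(\mathfrak b)$ for a net $\tau$ and a subalgebra $\mathfrak b$ of level $\tau$. Then $\fa\le\mathfrak b$, so $\tau_\lambda\le\sigma_\lambda\le\mathfrak b\cap L_\lambda=\tau_\lambda$. This proves uniqueness. It also shows that $E(\tau)$ and $S(\tau)$ have level $\tau$ for every net $\tau$.
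\end{proof}

\section{Local rings, fields, and the end of the proof of Theorem \ref{main}}\label{field}

\begin{lem}\label{local}
Let $R$ be local, let $\sigma$ be a net, and let $h\in G(\Phi,R)$ and $\alpha\in\Delta$. Suppose that $l=\act h{e_\alpha}$ lies in $L(\sigma)$ and that $\kappa(l,L'(\sigma))=R$. Then there are $f\in E(\sigma)$, $\delta\in\Delta$ and $c\in R^*$ such that
$$
l=c\cdot\act f{e_\delta},\qquad\act h{x_\alpha(\xi)}=\act f{x_\delta(c\xi)}
$$
for all $\xi$ in any $R$-algebra. In particular, $l\in L'(\sigma)$.
\end{lem}

\begin{proof}
By Lemma \ref{span}, $L'(\sigma)$ is spanned by the $E(\sigma)$-conjugates of the $e_\beta$, $\beta\in\Delta$. Multiplying $h$ on the left by an element of $E(\sigma)$, we may therefore assume that $c=l^\delta$ is invertible for some $\delta\in\Delta$. Multiplying $h$ on the right by an element of the extended Weyl group, which affects only a sign, we may assume that $\alpha=\delta$.

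Let $P_\delta$ be the parabolic subgroup defined by the roots $\gamma$ with $(\gamma,\delta)\ge0$. Multiplication $U_{-\delta}\times P_\delta\to G(\Phi,-)$ is an open immersion. Its image is the open subscheme where $(\act h{e_\delta})^\delta$ is invertible, since by the Bruhat decomposition the two have the same points over fields. (This is the Chevalley--Matsumoto decomposition \cite{Mat}.) Thus $h=up$ with $u\in U_{-\delta}$ and $p\in P_\delta$. We have $\act p{e_\delta}=ce_\delta$ and $\act p{x_\delta(\xi)}=x_\delta(c\xi)$.

Write $u=x_{-\delta}(\zeta)\prod_{(\lambda,\delta)=-1}x(v_\lambda)$ with $v_\lambda\in L_\lambda$. Then $c[v_\lambda,e_\delta]=l_{\lambda+\delta}\in\sigma_{\lambda+\delta}$. So $v_\lambda\in\sigma_\lambda$ for all these $\lambda$, and $u\in E(\sigma)$.
\end{proof}

\begin{prop}\label{closed}
Assume \textup{(C)}. Let $R=K$ be an algebraically closed field, and let $\fa$ be a subalgebra of level $\sigma$. Then $\act h{e_\alpha}\in L'(\sigma)$ for all $h\in\Stab(\fa)$ and $\alpha\in\Delta$.
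\end{prop}

\begin{proof}
Write $G=G(\Phi,K)$, and let $T$ be its standard maximal torus. Let $F$ be generated by all $\act s{X_\alpha}$ with $s\in\Stab(\fa)$ and $\alpha\in\Delta$. It is a closed connected normal subgroup of $\Stab(\fa)$.

The group $F$ stabilises $L'(\sigma)$. Indeed, $l=\act s{e_\alpha}\in\fa$ normalises $L'(\sigma)$. By Lemma \ref{local}, either $\kappa(l,L'(\sigma))=0$ or $l\in L'(\sigma)$. In both cases \eqref{tandem} shows that $\act s{X_\alpha}$ preserves $L'(\sigma)$. We are thus free to multiply $h$ on the left by elements of $F$.

Let $T_\Delta\le F$ be the torus generated by the images of the coroots of $\Delta$. Its weight spaces in $L$ are $L_0$ and the $L_\lambda$. So its centraliser $Z$ in $G$ preserves each line $Ke_\alpha$, $\alpha\in\Delta$. Choose tori $T_\Delta\le T_F\le T'$, with $T_F$ maximal in $F$ and $T'$ maximal in $G$, and let $C\le Z$ be the centraliser of $T_F$ in $G$. We use the conjugacy of maximal tori three times.
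\begin{itemize}
\item In $F$: we may assume that $h$ normalises $T_F$, and hence $C$.
\item In $C$: there is $c\in C$ such that $n=hc$ normalises $T'$.
\item In $Z$: there is $z\in Z$ with $T'=\act zT$.
\end{itemize}
Let $w\in W(\Phi)$ be the image of $z^{-1}nz$, and put $e'_\gamma=\act z{e_\gamma}$. Since $n^j\in h^jC$, we have
$$
K\cdot\act{h^j}{e_\alpha}=K\cdot\act{n^j}{e'_\alpha}=Ke'_{w^j\alpha}\qquad(\alpha\in\Delta,\ j\in\Z).
$$
In particular, $e'_\gamma\in\fa$ for all $\gamma\in\Gamma_w$.

Let $\Gamma_1$ be the set of $\gamma\in\Gamma_w$ such that both $e'_\gamma$ and $e'_{-\gamma}$ lie in $L'(\sigma)$. It contains $\Delta$. If $\gamma\in\Gamma_1$, $\delta\in\Gamma_w$ and $(\gamma,\delta)=-1$, then
$$
e'_{\pm\delta}=[e'_{\mp\gamma},[e'_{\pm\gamma},e'_{\pm\delta}]]\in L'(\sigma),
$$
because $\fa$ normalises $L'(\sigma)$. So $\Gamma_1$ is orthogonal to $\Gamma_w\sm\Gamma_1$, and (C) gives $\Gamma_1=\Gamma_w$. Hence $\act h{e_\alpha}\in Ke'_{w\alpha}\le L'(\sigma)$.
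\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Assume (C). Let $H$ have level $\sigma$, and let $h\in H$ and $\alpha\in\Delta$. Take a maximal ideal $\M$ of $R$ and an algebraic closure $K$ of $R/\M$. By Lemma \ref{nets}(3), the image of $\fa(H)$ spans a subalgebra of level $\sigma_K$, which is stabilised by the image of $h$. By Proposition \ref{closed}, the image of $\act h{e_{-\alpha}}$ lies in the span of the image of $L'(\sigma)$. As $\kappa(\act h{e_\alpha},\act h{e_{-\alpha}})=1$, the ideal $\kappa(\act h{e_\alpha},L'(\sigma))$ is not contained in $\M$. Lemma \ref{local} now shows that $\act h{e_\alpha}\in L'(\sigma)$ after localisation at $\M$.

This holds for all $\M$, so $\fa(H)=L'(\sigma)$, and $H$ stabilises $L'(\sigma)$. Taking $H=S(\sigma)$, we get $S(\sigma)\le\Stab(L'(\sigma))$. The reverse inclusion holds because $L(\sigma)$ is the normaliser of $L'(\sigma)$.

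Conversely, let $\Gamma_w=\Gamma_1\sqcup\Gamma_2$ violate (C), and let $\overline\Gamma_i$ be the subsystem generated by $\Gamma_i$. Let $H$ be generated by $E(\Delta,R)$ and a representative of $w$ in the extended Weyl group, and let $\sigma=\lev(H)$. The group $H$ stabilises the span of $D$ and the $e_\gamma$ with $\gamma\in\overline\Gamma_1\cup\overline\Gamma_2$, so this span contains $\fa(H)$. Since $\overline\Gamma_2\subseteq\Delta^\perp$, all $\sigma_\lambda$ lie in the subalgebra $D\oplus\bigoplus_{\gamma\in\overline\Gamma_1}Re_\gamma$, and so does $L'(\sigma)$. But $\fa(H)$ contains $e_\gamma$ for $\gamma\in\Gamma_2$. Therefore $H$ does not stabilise $L'(\sigma)$.
\end{proof}

\section{The proof of Theorem \ref{normal}}\label{normality}

In this section $\Delta$ has no component of type $A_1$, and $\sigma$ is a net. For every $\lambda\in\Lambda$, including $\lambda\in\Delta$, there is now $\alpha\in\Delta$ with $(\lambda,\alpha)=1$. For such $\alpha$ the weights $\alpha$ and $\lambda-\alpha$ are linearly independent, and $\sigma_\lambda=[e_\alpha,\sigma_{\lambda-\alpha}]$. In particular, the algebra $L'(\sigma)$ is perfect.

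\begin{lem}\label{dilation}
Let $t\in R$, and put $E_n=\langle x(t^nv):\lambda\in\Lambda,\ v\in\sigma_\lambda\rangle$. For every $f\in E(\sigma)$ there is $n\ge1$ such that $\act f{E_n}\le E_1$.
\end{lem}

\begin{proof}
Let $\lambda,\mu\in\Lambda$ be linearly independent, $v\in\sigma_\lambda$ and $z\in\sigma_\mu$. The Chevalley commutator formula gives, for all $a,b\in R$,
\begin{equation}\label{comm}
[x(av),x(bz)]=\prod_{i,j>0}x(a^ib^jN_{ij}),\qquad N_{ij}\in L_{i\lambda+j\mu},\quad N_{11}=[v,z]
\end{equation}
(cf.\ \cite{PS}). Here the factors are ordered by increasing $i+j$, and the $N_{ij}$ do not depend on $a,b$.

We claim that $N_{ij}\in\sigma_{i\lambda+j\mu}$. Put $a=b=1$, and suppose that $x(N)$, of weight $\nu$, is the first factor for which this fails. Then $\nu\notin\Delta$; choose $\alpha\in\Delta$ with $(\nu,\alpha)=-1$. The product $u$ of this factor and all later ones lies in $E(\sigma)$. The weight $\nu$ is not a sum of two or more weights of these factors, so $(\act u{e_\alpha})_{\nu+\alpha}=[N,e_\alpha]$. By Lemma \ref{nets}(2) and \eqref{transfer} we get $N\in\sigma_\nu$, a contradiction.

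It suffices to show that $\act{x(z)}{E_{2m}}\le E_m$ for $z\in\sigma_\mu$ and $m\ge1$. If $\lambda\ne-\mu$, then by Lemma \ref{roots}(1) and \eqref{comm}, conjugation by $x(z)$ takes each generator of $E_m$ of weight $\lambda$ into $E_m$. Now let $\lambda=-\mu$ and $v\in\sigma_\lambda$. Write $v=[e_\alpha,v']$ with $(\lambda,\alpha)=1$ and $v'\in\sigma_{\lambda-\alpha}$. Formula \eqref{comm} for $[x_\alpha(t^m),x(t^mv')]$ expresses $x(t^{2m}v)$ as a product of generators of $E_m$ of weights other than $\lambda$. The previous case applies to each of them.
\end{proof}

\begin{prop}\label{patch}
If $h\in\Stab(L'(\sigma))$ and $\alpha\in\Delta$, then $\act h{X_\alpha}\le E(\sigma)$.
\end{prop}

\begin{proof}
The set $J=\{r\in R:\act h{x_\alpha(r\xi)}\in E(\sigma)\text{ for all }\xi\in R\}$ is an ideal. We show that it lies in no maximal ideal $\M$.

The vectors $\act h{e_{\pm\alpha}}$ lie in $L'(\sigma)$ and pair to $1$, so Lemma \ref{local} applies over $R_\M$. Together with Lemma \ref{dilation} for the polynomial ring $R_\M[t,\xi]$, it gives an identity
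$$
\act h{x_\alpha(t^n\xi)}=\prod_ix\big(t\,v_i(t,\xi)\big),
$$
where $v_i$ is a polynomial with coefficients in $(\sigma_{\lambda_i})_\M$. Replace $t$ by $st$, where $s\in R\sm\M$ is a common denominator. We obtain polynomials $v_i'$ with coefficients in $\sigma_{\lambda_i}$ such that the elements
$$
\act h{x_\alpha(s^nt^n\xi)}\quad\text{and}\quad\prod_ix\big(t\,v'_i(t,\xi)\big)
$$
of $G(\Phi,R[t,\xi])$ become equal over $R_\M[t,\xi]$. In a faithful representation their difference is divisible by $t$ and annihilated by some $s'\in R\sm\M$. So it vanishes at $t=s'$, and $(ss')^n\in J\sm\M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
(1) By Corollary \ref{samelevel}, the normal closure of $E(\Delta,R)$ in $E(\sigma)$ has level $\sigma$, so it equals $E(\sigma)$. By Proposition \ref{patch}, $E(\sigma)$ is then also the normal closure of $E(\Delta,R)$ in $\Stab(L'(\sigma))$. In particular, it is normal in this group.

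Conversely, let $N$ be the normaliser of $E(\sigma)$. It has level $\sigma$ by Corollary \ref{samelevel}, so $\fa(N)\le L(\sigma)$. Let $h\in N$ and $\alpha\in\Delta$, and write $\alpha=\beta+\gamma$ with $\beta,\gamma\in\Delta$. Then
$$
\act h{e_\alpha}=\pm(\act fv-v),\qquad f=\act h{x_\beta(1)}\in E(\sigma),\quad v=\act h{e_\gamma}\in L(\sigma).
$$
By Lemma \ref{nets}(2), this element lies in $L'(\sigma)$. So $L'(\sigma)=\fa(N)$ is $N$-invariant.

(2) The group $E(\Delta,R)^H$ contains $E(\sigma)$ by Corollary \ref{samelevel}. It is generated by the elements $g=\act h{x_\alpha(\xi)}$ with $h\in H$ and $\alpha\in\Delta$. Here $l=\act h{e_\alpha}\in L(\sigma)$, and \eqref{tandem} gives $\act g{L'(\sigma)}\le L'(\sigma)+Rl$. Since $L'(\sigma)$ is perfect,
$$
\act g{L'(\sigma)}\le[L'(\sigma)+Rl,\,L'(\sigma)+Rl]\le L'(\sigma).
$$
The same holds for $g^{-1}$, so $g$ normalises $E(\sigma)$ by (1).

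(3) Combine (1) with Theorem \ref{main}(2).
\end{proof}

\section{Counterexamples}

\subsection{The proof of Theorem \ref{sharp}}
We use a ping-pong argument on leading terms, in the spirit of Cohn's study of $E(2,k[x,y])$ \cite{Cohn}. Embed $E(2,R)$ in the upper left corner of $\SL(3,R)$, and let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the standard basis of $R^3$. Consider the column and the row
$$
u=(x^2,\ xy,\ y^2)^{T},\qquad z=(y^3,\ x^2y-xy^2,\ -x^3).
$$
Since $zu=0$, the matrices $g(r)=1+ruz$, $r\in R$, form a subgroup of $\SL(3,R)$. Let $H_1$ be generated by this subgroup and $E(2,R)$. We claim that
\begin{equation}\label{corner}
\text{if }h\in H_1\text{ and }h_{33}\in R^*,\text{ then }h\in E(2,R).
\end{equation}

For a nonzero column $v$, let $v^+$ be its homogeneous part of highest degree. Put $\Omega=\{v\ne0:v^+\in Ru\}$. If $zv^+\ne0$ and $r\ne0$, then clearly $g(r)v\in\Omega$. We show next that $z(ev)^+\ne0$ whenever $v\in\Omega$ and $1\ne e\in E(2,R)$.

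If $e\in\SL(2,k)$, this holds because $zeu=z(e-1)u$ and the four polynomials $z_iu_j$, $i,j\le2$, are linearly independent over $k$. Otherwise write
$$
e=s_0x_{12}(f_1)s_1\cdots x_{12}(f_m)s_m,\qquad s_i\in\SL(2,k),\ f_i\in R,
$$
with $m\ge1$ minimal. Then the $f_i$ are not constant, and $s_1,\dots,s_{m-1}$ are not upper triangular. The second coordinate of $(s_mv)^+$ is nonzero. So after applying $x_{12}(f_m)$, the leading part is a multiple of $\varepsilon_1$. If $m>1$, then $s_{m-1}$ makes its second coordinate nonzero again, and so on. In the end $(ev)^+$ is a multiple of $s_0\varepsilon_1$. Finally, $zs_0\varepsilon_1\ne0$, since $z_1,z_2$ are linearly independent over $k$.

Any $h\in H_1\sm E(2,R)$ has the form $e_0g(r_1)e_1\cdots g(r_n)e_n$, where $n\ge1$, $r_i\ne0$, $e_i\in E(2,R)$, and $e_1,\dots,e_{n-1}\ne1$. Since $e_n\varepsilon_3=\varepsilon_3$ and $z\varepsilon_3\ne0$, we get $h\varepsilon_3\in e_0\Omega$. Hence $h_{33}$ has positive degree, which proves \eqref{corner}.

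As (A) fails, some component $\{\pm\alpha\}$ of $\Delta$ lies in a subsystem $A_2$ orthogonal to $\Delta'=\Delta\sm\{\pm\alpha\}$. Let $\varphi\colon\SL(3,R)\to G(\Phi,R)$ be the corresponding homomorphism, with $e_\alpha$ matching the matrix unit $E_{12}$. Put $H=\varphi(H_1)E(\Delta',R)$. The second factor commutes with the first and fixes the root vectors of this $A_2$.

Suppose that $\varphi(h)e$, with $h\in H_1$ and $e\in E(\Delta',R)$, lies in $\langle X_\gamma:\gamma\in\Phi^+\rangle$. Then its diagonal coefficient at the root vector $E_{31}$ is $1$. This coefficient equals $h_{33}(h^{-1})_{11}$, so $h\in E(2,R)$ by \eqref{corner}. This proves (1). The $(3,2)$ entry of $g(1)E_{12}g(-1)$ is $u_3z_1(1-u_2z_2)\ne0$, and the corresponding root projects to $\alpha/2$. This proves (2).\qed

\subsection{The field of two elements}
Condition $(*)$ of \cite{G1} requires, for every $\gamma\in\Phi\sm\Delta$, a pair of orthogonal roots $\alpha_1,\alpha_2\in\Delta$ with two properties. First, $(\gamma,\alpha_1)=(\gamma,\alpha_2)=-1$. Second, any two distinct roots of $\Phi\sm\Delta$ having inner product $2$ with $\alpha_1+\alpha_2$ have different inner products with some root of $\Delta$ orthogonal to $\alpha_1+\alpha_2$. It implies that $\Delta^\perp=\emp$, that (A) holds, and that $\pi$ is injective on $\Phi$. In particular, (B1) and (C) hold.

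\begin{prop}\label{F2}
Under $(*)$, the pseudo-standard description holds over $R$ if and only if \textup{(B)} holds.
\end{prop}

Among the examples listed in \cite{G1}, condition (B2) fails exactly for $7A_1\le E_7$, $8A_1\le E_8$ and $2mA_1\le D_{2m}$.

\begin{proof}
Sufficiency follows from Theorem \ref{main}. Suppose that (B) fails. Then $R/\M=\F_2$ for some $\M$, and some $\gamma\in\Phi\sm\Delta$ has $\pi(\gamma)=\frac12(\delta_1+\dots+\delta_m)$, where the $\delta_i$ belong to distinct components of type $A_1$. The root $-s_{\delta_1}\cdots s_{\delta_m}\gamma=2\pi(\gamma)-\gamma$ has the same projection as $\gamma$. So $\gamma=\pi(\gamma)$, and $m=4$. Thus $\gamma$ and the $\delta_i$ generate a subsystem $D_4$ orthogonal to the union $\Delta'$ of the remaining components.

The failure for $4A_1\le D_4$ over $\F_2$ was observed in \cite{G1}; we recall it in an explicit form. The simple group $E(D_4,\F_2)=\Omega_8^+(2)$ acts on an orthogonal sum $Y_1\oplus\dots\oplus Y_4$ of anisotropic planes. We may arrange that $Y_1\oplus Y_2$ and $Y_3\oplus Y_4$ are the two irreducible submodules for $E(4A_1,\F_2)$. The nonsingular vectors of $Y_1\oplus Y_2$ are the nonzero vectors of $Y_1\cup Y_2$, and likewise for the other summand. So $E(4A_1,\F_2)$ lies in the proper subgroup $H_1<\Omega_8^+(2)$ permuting the four planes. An isometry that interchanges $Y_2$ and $Y_3$, has order two, and fixes the other planes pointwise lies in $H_1$ and does not normalise $E(4A_1,\F_2)$.

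Put $H=H_1\times E(\Delta',\F_2)$. The Weyl group of $4A_1$ is transitive on $D_4\sm4A_1$, and $H_1$ is proper. So the level $\sigma$ of $H$ vanishes outside $\Delta$, and $H$ does not normalise $E(\sigma)$. Under $(*)$, over a field, $E(\sigma)$ is normal in $S(\sigma)$ \cite[Lemma 15]{G1}. Hence $H\not\le S(\sigma)$.

The preimage of $H$ in $G(\Phi,R)$ maps onto $H$, since $H$ consists of products of root elements. Its level is $\M$ outside $\Delta$. So it is not pseudo-standard either.
\end{proof}

We do not claim that (B) is necessary when $(*)$ fails.

\section{Overgroups in $F_4$ and other multiply laced groups}

Let $(\Psi,\Phi)$ be one of $(B_n,D_{n+1})$, $(C_n,A_{2n-1})$, $(F_4,E_6)$, $(G_2,D_4)$. Folding embeds the simply connected group $G(\Psi,R)$ in the simply connected group $G(\Phi,R)$. Long roots of $\Psi$ become roots of $\Phi$, with the same root subgroups. Short root elements become products of two or three commuting root elements.

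If $\Delta\le\Psi$ consists of long roots, then Theorem \ref{main}(1) and Theorem \ref{normal}(2) apply, under their hypotheses on $(\Phi,\Delta,R)$, to the overgroups of $E(\Delta,R)$ in $G(\Psi,R)$. Condition (C) may be weakened as follows.

\begin{prop}\label{folded}
Suppose that $(\Phi,\Delta,R)$ satisfies \textup{(A)} and \textup{(B)}, and that the requirement in \textup{(C)} holds for all $w\in W(\Psi)$. Let $E(\Delta,R)\le H\le G(\Psi,R)$ and $\sigma=\lev(H)$. Then $H$ stabilises $L'(\sigma)$ and $L(\sigma)$. If $\Delta$ has no component of type $A_1$, then $E(\sigma)\trianglelefteq H$.
\end{prop}

\begin{proof}
In the proof of Proposition \ref{closed}, replace $\Stab(\fa)$ by $\Stab(\fa)\cap G(\Psi,K)$, and take all tori and centralisers in $G(\Psi,K)$. The element $w$ then lies in $W(\Psi)$, and nothing else changes. So that proposition holds for $h\in G(\Psi,K)$. The proof of Theorem \ref{main}(2) now gives $\fa(H)=L'(\sigma)$. The last assertion follows from Theorem \ref{normal}(1).
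\end{proof}

The long roots of the two subsystems in the next statement have nonempty orthogonal complement in $E_6$, so the main theorem of \cite{G2} does not apply to them. For a net of ideals $\tau=(\tau_\gamma)_{\gamma\in F_4}$, let $E(\tau)$ be generated by the $x_\gamma(\tau_\gamma)$, and let $L(\tau)\le L(F_4,R)$ be the sum of the toric subalgebra and all $\tau_\gamma e_\gamma$.

\begin{cor}\label{F4}
Let $2\in R^*$, and let $\Gamma\le F_4$ be of type $A_2+\widetilde A_2$ or $A_3+\widetilde A_1$. For every group $E(\Gamma,R)\le H\le G(F_4,R)$ there is a unique net of ideals $\tau$, with $\tau_\gamma=R$ for $\gamma\in\Gamma$, such that
$$
E(\tau)\le H\le\Stab_{G(F_4,R)}(L(\tau)).
$$
For $\Gamma=A_2+\widetilde A_2$ the subgroup $E(\tau)$ is normal in $H$.
\end{cor}

\begin{proof}
Let $\Delta$ be the set of long roots of $\Gamma$. The roots of $F_4$ orthogonal to $\Delta$ are exactly the short roots of $\Gamma$. In particular none of them is long, so Proposition \ref{folded} applies. Let $\sigma=\lev(H)$. Then $\sigma_\lambda=\fa(H)\cap L_\lambda\le L(F_4,R)$.

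Let $\beta\in\Gamma$ be short. Each $\sigma_\lambda$ is invariant under $X_{\pm\beta}$. It is therefore invariant under the torus element $\beta^\vee(-1)$, under $\ad e_{\pm\beta}=\frac12\big(x_{\pm\beta}(1)-x_{\pm\beta}(-1)\big)$, and under $\ad h_\beta$. On $e_\gamma$ the operators $\ad h_\beta$ and $\beta^\vee(-1)$ act by $m$ and $(-1)^m$, where $m=\langle\gamma,\beta^\vee\rangle\in\{0,\pm1,\pm2\}$. As $2\in R^*$, they separate the five values of $m$. Since $\Gamma$ has rank $4$, it follows that $\sigma_\lambda=\bigoplus\tau_\gamma e_\gamma$ for some ideals $\tau_\gamma$, where $\gamma$ runs over the roots of $F_4$ that project to $\lambda$.

Put $\tau_\beta=R$ for the short roots $\beta\in\Gamma$. Then $E(\tau)\le H$, and $L(\tau)=L(\sigma)\cap L(F_4,R)$ is an $H$-invariant subalgebra. The structure constants are invertible, so $\tau$ is a net of ideals. If $\tau'$ is another net as in the statement, then $E(\tau')\le H$ gives $\tau'\le\tau$, and $\fa(H)\le L(\tau')$ gives $\tau\le\tau'$.

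Finally, by \cite[Theorem 3]{G3}, $E(\tau)$ is normal in $\Stab_{G(F_4,R)}(L(\tau))$ provided that $\Gamma$ has no component of rank one, and that for each root $\gamma\notin\Gamma$ there is $\alpha\in\Gamma$ such that $\alpha+\gamma$ is a root and the corresponding structure constant is invertible. Both conditions hold for $A_2+\widetilde A_2$ when $2\in R^*$.
\end{proof}

Our method uses only long roots. It does not reach $A_1+\widetilde A_1\le G_2$, whose long part violates (A).

\end{document}
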